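\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\br}{\mathrm{br}}

\title{Common neighbors and rigidity in the Gordian graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a knot is determined by the set of knots which differ from it by one crossing change. More generally, a pair of knots at Gordian distance at most two is determined by its common neighbors. It follows that a knot with unknotting number at least two is determined by the first steps of its minimal unknotting sequences, and that an automorphism of the Gordian graph is determined by its values on the knots with unknotting number one.
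\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we ask whether a knot can be recovered from the results of its crossing changes. The vertices of the {\bf Gordian graph} $\G$ are the isotopy classes of oriented knots in $S^3$, and two distinct vertices span an edge if they differ by a crossing change. We write $d$ for the path metric, $u(K)$ for the distance from $K$ to the unknot, and
$$
\N(K)=\{X\ :\ d(K,X)\le 1\}
$$
for the set of {\bf neighbors} of $K$. The Seifert genus and the bridge number are denoted by $g(K)$ and $\br(K)$.

The sets $\N(K)$ are very large. Each of them contains arbitrarily large complete graphs \cite{HU} and knots of arbitrarily large bridge number and bridge distance \cite{BCJTT}. Nakanishi and Ohyama \cite{NO} compared sets of neighbors through the Conway polynomials of their members. This cannot separate all knots, for instance a knot from its mirror image or from its reverse. As far as we know, it has remained open whether $\N(K)$ is a complete invariant of $K$. We show that it is.

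\begin{theorem}
\label{thm: one knot}
If $\N(K)\subset \N(K')$ then $K=K'$. The same conclusion holds if $\N(K')$ contains all neighbors of $K$ of sufficiently large genus.
\end{theorem}

Baader \cite{Baader} proved that two knots at distance two have infinitely many common neighbors. Our main result says that there are enough of them to exclude any third knot.

\begin{theorem}
\label{thm: main}
Let $K_1$ and $K_2$ be knots, possibly equal, with $d(K_1,K_2)\le 2$. For all $g,b\ge 1$ there is a knot $X\in \N(K_1)\cap \N(K_2)$ such that:
\begin{itemize}
\item[(a)] $g(X)\ge g+2$;
\item[(b)] if $K\in \N(X)$ satisfies $g(K)\le g$ and $\br(K)\le b$, then $K=K_1$ or $K=K_2$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor: pair}
Suppose that $d(K_1,K_2)\le 2$ and that $\N(K)$ contains all knots in $\N(K_1)\cap\N(K_2)$ of sufficiently large genus. Then $K=K_1$ or $K=K_2$. In particular, the set $\N(K_1)\cap\N(K_2)$ determines the set $\{K_1,K_2\}$.
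\end{corollary}

Theorem \ref{thm: one knot} is the case $K_1=K_2$. The general case has two further consequences. For a nontrivial knot $K$, let
$$
\N^{-}(K)=\{X\in \N(K)\ :\ u(X)=u(K)-1\}
$$
be the set of first steps of its minimal unknotting sequences. If $u(K)=1$, this set consists of the unknot and retains no other information about $K$. In all other cases it retains everything.

\begin{theorem}
\label{thm: first steps}
Let $K$ and $K'$ be nontrivial knots. If $u(K)\ge 2$ and $\N^-(K)\subset \N^-(K')$, then $K=K'$.
\end{theorem}

The second consequence concerns the symmetries of $\G$, whose large scale geometry was studied in \cite{GG,Marche}.

\begin{theorem}
\label{thm: rigidity}
Let $K$ be any knot. Two automorphisms of $\G$ which agree on all neighbors of $K$ of sufficiently large genus are equal. In particular, an automorphism which fixes every knot with unknotting number one is the identity.
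\end{theorem}

\begin{remark}
Mirroring and reversal generate a group of four automorphisms of $\G$. We do not prove that there are no others. Theorem \ref{thm: rigidity} reduces that question to the values of an automorphism on the knots with unknotting number one.
\end{remark}

The knot $X$ in Theorem \ref{thm: main} is a satellite of winding number zero, and the proof is a classification of the crossing changes which simplify it. We use a theorem of Scharlemann and Thompson \cite{ST} to move such a crossing change into the companion solid torus, and a theorem of Gabai \cite{Gabai} to move it off a genus one surface. The idea of controlling crossing changes by genus one surfaces is familiar from the work of Coward and Lackenby \cite{CL}. In the infinite cyclic cover of the solid torus we then find a two-component link which is split by a single crossing change. We identify the outcome by means of linking numbers in a second covering space, in the spirit of Kojima and Yamasaki \cite{KY}.

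\section{Background}

\subsection{Crossing disks}

All three-manifolds and knots are oriented, and embeddings of three-manifolds preserve orientation. A knot in a three-manifold is {\bf local} if it lies in an embedded ball. In the manifolds that we use, namely solid tori and knot complements, a local knot has a well defined knot type.

A {\bf crossing disk} for a knot $K$ is an embedded disk $D$ which meets $K$ transversely in two interior points of opposite signs. We call these points the punctures. A crossing change along $D$ inserts a full twist in the two strands of $K$ inside a small regular neighborhood $B_D$ of $D$. Equivalently, it is $\pm 1$ surgery on $\partial D$. We regard the sign as part of the data of $D$. The result depends only on this sign and on the isotopy class of $\partial D$ in the complement of $K$, and we call two crossing disks {\bf equivalent} if these agree. We allow $\partial D$ to bound a disk disjoint from $K$, in which case $K$ does not change. Note that each of the two twisted strands, taken alone, is isotopic in $B_D$ rel endpoints to the original strand.

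We can shrink $D$ to a thin neighborhood of an arc $\gamma\subset D$ joining the punctures, which we call its {\bf core}. A {\bf meridian of $\gamma$} is a curve on $\partial B_D$ which bounds a disk in $B_D$ separating the two original strands and meeting $\gamma$ once. If $K$ is local, the {\bf loop of $D$} is the union of $\gamma$ with an arc of $K$. Its homotopy class is well defined up to conjugation and inversion.

\subsection{Satellites and genus}

Let $V\subset S^3$ be a solid torus with knotted core $A$, and let $K\subset V$ be a knot which is not local in $V$. Schubert \cite{Schubert} proved that
\begin{equation}
\label{eq: schubert}
\br(K)\ge \br(A).
\end{equation}
If moreover $K$ is not a core of $V$, then $\partial V$ is called a companion torus of $K$. We need the following two results from sutured manifold theory.

\begin{theorem}[{\cite[Section 3]{ST}}]
\label{thm: ST}
Suppose that $K'$ is obtained from $K$ by a crossing change along $D$, and $g(K')\le g(K)-2$. Then any companion torus of $K$ can be made disjoint from $\partial D$ by an isotopy in $S^3\setminus K$.
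\end{theorem}

\begin{theorem}[{\cite[Corollary 2.4]{Gabai}}]
\label{thm: gabai}
Let $M$ be a Haken manifold whose boundary is a nonempty union of tori. Let $S\subset M$ be a Thurston norm minimizing surface which is disjoint from a component $T$ of $\partial M$. Then $S$ is norm minimizing in every Dehn filling of $M$ along $T$, with at most one exceptional slope.
\end{theorem}

For winding number zero, one can pass from the circle $\partial D$ to the whole disk.

\begin{lemma}
\label{lem: disk inside}
Let $V\subset S^3$ be a knotted solid torus, and let $K\subset V$ be a knot of winding number zero which is not local in $V$. If a crossing change along $D$ lowers the genus of $K$ by at least two, then $D$ is equivalent to a crossing disk in the interior of $V$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: ST} we may assume that $\partial D$ misses $T=\partial V$. Among crossing disks with this boundary, choose $D$ to minimize the number of components of $D\cap T$.

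Suppose that some component is inessential in $T$. Take one which bounds an innermost disk $E\subset T$, and let $D_0\subset D$ be the disk with the same boundary. Then $D_0$ contains either no punctures or both. Replacing $D_0$ by $E$ contradicts minimality in the first case. In the second case it gives a disk disjoint from $K$ with boundary $\partial D$, which is impossible because the genus changes.

So all components are essential in $T$. If there are none, then $D\subset V$. Otherwise, an innermost disk in $D$ compresses $T$, and it is a meridian disk of $V$ because $V$ is knotted. It meets $K$ and has algebraic intersection number zero with $K$, so it contains both punctures. After shrinking it slightly, we get the required crossing disk.
\end{proof}

\subsection{The Alexander polynomial}

We write $\deg \Delta_K$ for the top exponent of the symmetrized Alexander polynomial, so that $\deg\Delta_K\le g(K)$. By Seifert's formula \cite{Seifert}, an untwisted satellite of winding number zero has the same Alexander polynomial as its pattern knot.

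We also recall the surgery description of $\Delta_K$, see \cite[Section 7C]{Rolfsen}. Let $O$ be the unknot, and let $C_1\cup\ldots\cup C_r$ be a framed link in its complement with $\lk(C_i,O)=0$. Suppose that surgery on this link gives $S^3$ and turns $O$ into $K$. Choose lifts $\widetilde{C}_i$ to the infinite cyclic cover of $S^3\setminus O$. Then
\begin{equation}
\label{eq: surgery}
\Delta_K=\pm\det \Lambda,\qquad \Lambda_{ij}=\sum_{k\in\Z}\lk\big(\widetilde{C}_i,t^k\widetilde{C}_j\big)\,t^k,
\end{equation}
where self-linking numbers are given by the framings. The matrix $\Lambda$ is Hermitian for the involution $\overline{t}=t^{-1}$.

\begin{lemma}
\label{lem: meridian}
Let $K'$ be obtained from $K$ by a crossing change along a disk $D$ with core $\gamma$. If $\deg\Delta_{K'}>\deg\Delta_K$, then a meridian of $\gamma$ is nontrivial in $\pi_1(S^3\setminus K')$.
\end{lemma}

\begin{proof}
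Let $m$ be a meridian of $\gamma$, and let $G$ be the fundamental group of the complement of $K\cup \mathrm{int}\,B_D$. Both knots meet $B_D$ in trivial tangles, so both knot groups are quotients of $G$. The group of $K$ is the quotient by the normal closure of $m$. If $m$ is trivial in the group of $K'$, we get an epimorphism from the group of $K$ to the group of $K'$ which preserves meridians. Then $\Delta_{K'}$ divides $\Delta_K$, a contradiction.
\end{proof}

\section{Crossing changes which make a knot local}

\subsection{Knot complements}

In this subsection $M$ is the complement of a knot in $S^3$. Its universal cover is $\R^3$ \cite{Waldhausen}, and $\pi_1(M)$ is torsion free.

\begin{proposition}
\label{prop: cover}
Let $Q\subset M$ be a local knot, and let $P$ be obtained from $Q$ by a crossing change along a disk $D\subset M$ whose loop is nontrivial in $\pi_1(M)$. Then:
\begin{itemize}
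\item[(a)] $P$ is not local;
\item[(b)] any local knot obtained from $P$ by one crossing change in $M$ has the same knot type as $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
The lifts $Q_x$, $x\in\pi_1(M)$, of $Q$ to $\R^3$ lie in disjoint balls and have the knot type of $Q$. Let $h\neq 1$ represent the loop of $D$. The lifts of $D$ can be labeled $D_x$ so that $D_x$ meets $Q_x$ and $Q_{xh}$, once each. Changing the crossings along all the disks $D_x$ gives the lifts $P_x$ of $P$.

No disk $D_y$ meets $Q_x$ twice, so $P_x$ is isotopic to $Q_x$ in $\R^3$. Since $h^2\ne 1$, exactly one of the disks meets both $Q_1$ and $Q_h$. Therefore $\lk(P_1,P_h)=\pm 1$, which proves (a).

Now suppose that a crossing change along $D'\subset M$ turns $P$ into a local knot $Q'$. If one lift of $D'$ has both punctures on the same lift of $P$, then so does every lift of $D'$. In that case the linking numbers between lifts are unchanged, which is impossible because they vanish for $Q'$. So each lift of $D'$ meets two different lifts of $P$. It follows that each lift of $Q'$ is isotopic to a lift of $P$, and hence has the knot type of $Q$.
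\end{proof}

\subsection{Solid tori}

Let $V$ be a solid torus, and let $P\subset V$ be a knot of winding number zero. We number its lifts $P_j$ to $\widetilde{V}=D^2\times\R$ so that a generator of the deck group takes $P_j$ to $P_{j+1}$. By embedding a large ball $D^2\times[-R,R]$ in $S^3$, we regard $P_0\cup P_1$ as a link in $S^3$. We say that $P$ is {\bf admissible} if:
\begin{itemize}
\item $P$ is not local in $V$;
\item a meridian of $V$ bounds a properly embedded genus one orientable surface in $V\setminus P$;
\item $\lk(P_0,P_1)=0$.
\end{itemize}
We call any surface as in the second condition a {\bf meridional torus}.

\begin{lemma}
\label{lem: torus}
Let $P\subset V$ be admissible, and suppose that a crossing change along $D\subset V$ makes $P$ local. Then $D$ is equivalent in $V$ to a crossing disk which is disjoint from some meridional torus.
\end{lemma}

\begin{proof}
Put $C=\partial D$. Since the crossing change alters $P$, the circle $C$ does not bound a disk in $V\setminus P$. Since $C$ is unknotted, it does not lie in a ball in $V\setminus P$ either.

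{\bf Step 1:} We find a meridional torus disjoint from $C$. Let $M$ be the exterior of $P\cup C$ in $V$. A sphere in $M$ bounds a ball in $V$. This ball cannot contain $P$, and so it cannot contain $C$. Thus $M$ is irreducible, and hence Haken.

Let $z\in H^1(M;\Z)$ be the restriction of a generator of $H^1(V;\Z)$. Choose a norm minimizing surface $S$ dual to $z$ whose boundary curves on each torus are essential and coherently oriented. The class $z$ vanishes on the boundary tori around $P$ and $C$, so $\partial S$ is a single meridian of $V$. Let $F$ be the component of $S$ containing it. Since $P$ is not local, $F$ has positive genus.

In the filling along $C$ which performs the crossing change, the class of $S$ is represented by a disk. So this is the exceptional filling in Theorem \ref{thm: gabai}, and $S$ remains norm minimizing in the trivial filling, which is the exterior of $P$ in $V$. There its class has norm at most one by admissibility. Hence $F$ has genus one. It is incompressible in $V\setminus P$, because a compression would give a meridian disk disjoint from $P$.

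{\bf Step 2:} Among crossing disks in $V$ with boundary $C$, choose $D$ to minimize the number of components of $D\cap F$. As in the proof of Lemma \ref{lem: disk inside}, none of them bounds a disk in $F$. By incompressibility, none of them bounds an unpunctured disk in $D$.

If $D\cap F$ is empty, we are done. Otherwise, take an innermost disk $D_0\subset D$. If it contains both punctures, a slightly smaller disk is the required crossing disk. If it contains one puncture, then $\partial D_0$ is homologically nontrivial in $V\setminus P$, so it does not separate $F$. Surgery on $F$ along $D_0$ then gives a meridian disk $E$ of $V$ which misses $C$ and meets $P$ in two points. It remains to treat this case.

{\bf Step 3:} Choose $D$ again, with boundary $C$, now minimizing the number of components of $D\cap E$. Suppose that this intersection is nonempty. Take an innermost disk $E_0\subset E$, and let $D_0\subset D$ have the same boundary. The numbers $|E_0\cap P|$ and $|D_0\cap P|$ have the same parity. If they are equal, replacing $D_0$ by $E_0$ contradicts minimality. If they are $0$ and $2$, then $C$ bounds a disk in $V\setminus P$. If they are $2$ and $0$, then $\partial E$ is null-homotopic in $V\setminus P$, and $P$ is local by Dehn's lemma. All cases are impossible, so $D\cap E=\emptyset$.

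The disk $E$ cuts $P$ into two arcs. Since the winding number is zero, one arc has both ends on the positive side of $E$, and the other has both ends on the negative side. In each lift of $V\setminus E$ these two arcs belong to consecutive lifts of $P$. If $D$ met both arcs, the crossing change would change $\lk(P_0,P_1)$ from $0$ to $\pm1$, and its result would not be local. So $D$ misses one of the arcs. Tubing $E$ along that arc gives a meridional torus disjoint from $D$.
\end{proof}

A crossing change in $V$ affects both $P_0$ and $P_1$. The next result shows that one of these two changes is enough to split the link.

\begin{proposition}
\label{prop: one change}
Let $P\subset V$ be admissible, and suppose that a crossing change in $V$ turns $P$ into a local knot of type $K$. Then for some $j\in\{0,1\}$, a crossing change in $S^3\setminus P_{1-j}$ turns $P_j$ into a knot of type $K$ which is local in $S^3\setminus P_{1-j}$.
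\end{proposition}

\begin{proof}
By Lemma \ref{lem: torus} we may assume that the crossing disk $D$ misses a meridional torus $F$. The cover $\widetilde V$ is a chain of copies of $V$ cut along $F$. The connected set $P\cup D$ lifts to sets $P_j\cup D_j$, one in each copy, and one lift of $F$ separates $P_0\cup D_0$ from $P_1\cup D_1$. Cap off this lift with a disk outside $D^2\times[-R,R]$. We get a torus $T$ which divides $S^3$ into two pieces $W_0$ and $W_1$, with $P_j\cup D_j\subset W_j$.

Let $P_j'\subset W_j$ be the result of the crossing change along $D_j$. The knots $P_0'$ and $P_1'$ are lifts of a local knot of type $K$. Hence both have type $K$, and they form a split link. Choose a splitting sphere $\Sigma$ which meets $T$ in as few circles as possible. All of these circles are essential in $T$.

If $\Sigma\cap T=\emptyset$, then $\Sigma$ lies in some $W_j$ and bounds a ball there which contains $P_j'$. Otherwise, an innermost disk in $\Sigma$ compresses $T$ in $W_j\setminus P_j'$ for some $j$. Then $W_j$ is a solid torus, and cutting it along this disk again gives a ball containing $P_j'$. In both cases the ball and the disk $D_j$ lie in $W_j$, so they miss the unchanged knot $P_{1-j}$.
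\end{proof}

\section{Constructing common neighbors}

Throughout this section we fix $K_1$, $K_2$, $g$ and $b$ as in Theorem \ref{thm: main}.

\subsection{Two crossing disks}

Choose $X_0\in\N(K_1)\cap\N(K_2)$, and let $D_i$ be a crossing disk which turns $X_0$ into $K_i$. We take $D_1$ and $D_2$ thin, with cores $\gamma_1$ and $\gamma_2$, and by general position we may assume that they are disjoint. Changing both crossings gives another common neighbor of $K_1$ and $K_2$.

By a {\bf pass} we mean the following operation. First push a finger out of $\gamma_1$, along any path in the complement of $X_0\cup\gamma_1\cup\gamma_2$, until it is next to $\gamma_2$. Then push it once through $\gamma_2$. The disk $D_1$ is carried along. A pass changes $D_1$ by an isotopy of crossing disks for $X_0$, so it does not change $K_1$ or $K_2$. It does affect the knot obtained by changing both crossings.

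\begin{lemma}
\label{lem: passes}
For every $N$ there is a sequence of three passes with the following property. Let $Z$ and $Z'$ be the knots obtained by changing both crossings after the second and after the third pass, respectively. Then $\deg\Delta_Z\ge N$ and $\deg\Delta_{Z'}\ge N$.
\end{lemma}

\begin{proof}
Unknot $X_0$ by crossing changes along disks disjoint from $D_1\cup D_2$. Dually, $X_0$ is obtained from the unknot by surgery on a link $C_3\cup\ldots\cup C_r$. Add the framed circles $C_1=\partial D_1$ and $C_2=\partial D_2$, and let $\Lambda$ be the matrix in \eqref{eq: surgery}. Its principal minor on the indices $3,\ldots,r$ is $\delta=\pm\Delta_{X_0}\neq 0$.

Consider a pass which avoids $C_3,\ldots,C_r$. It consists of four crossing changes between $C_1$ and $C_2$. The two long sides of $C_i$ are oppositely oriented, and they are joined by a turn around the knot, so they lie on adjacent sheets of the infinite cyclic cover. Therefore the pass adds
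$$
\pm t^k(1-t)(1-t^{-1})
$$
to $\Lambda_{12}$, adds the conjugate to $\Lambda_{21}$, and preserves the other entries. Any exponent $k$ can be obtained by winding the finger around $X_0$.

Perform passes with exponents $n$, $-n$ and $0$. After the second or the third pass, the total change in $\Lambda_{12}$ is
$$
f=(\pm t^n\pm t^{-n}+\varepsilon)(1-t)(1-t^{-1}),\qquad \varepsilon\in\{0,\pm1\}.
$$
The new determinant is
$$
\det\Lambda+af+\overline{a}\overline{f}-\delta f\overline{f},
$$
where $a$ is a cofactor of $\Lambda$ and does not depend on $n$. The top exponent of the last term is at least $2n+2$, while those of the other terms are at most $n$ plus a constant. It suffices to take $n$ large.
\end{proof}

\subsection{The pattern}

Apply Lemma \ref{lem: passes} with
$$
N=\max\{g+2,\ \deg\Delta_{K_1}+1,\ \deg\Delta_{K_2}+1\}.
$$
From now on, $\gamma_i$ and $D_i$ denote the arcs and disks just before the finger of the third pass crosses $\gamma_2$. Put $\Gamma=X_0\cup\gamma_1\cup\gamma_2$. A small ball around the site of that crossing meets $\Gamma$ in two parallel arcs, one in $\gamma_1$ and one in $\gamma_2$. Let $E$ be a flat disk which cuts this ball in half and separates the two arcs. Let $V$ be the exterior of the unknot $\partial E$. Then $V$ is a solid torus, and its meridian disk $E\cap V$ is disjoint from $\Gamma$.

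Now complete the third pass inside the small ball, by pushing $\gamma_1$ across $E$ and through $\gamma_2$. We get an arc $\gamma_1'$, a disk $D_1'$ and a graph $\Gamma'=X_0\cup\gamma_1'\cup\gamma_2$ in $V$. Define $P\subset V$ to be the result of changing the crossings of $X_0$ along both $D_1'$ and $D_2$. It lies in a thin neighborhood of $\Gamma'$. It is homotopic to $X_0$ in $V$, so it has winding number zero. As a knot in $S^3$ it is $Z'$.

\begin{proposition}
\label{prop: pattern}
The knot $P\subset V$ is admissible. The local knots which can be obtained from $P$ by one crossing change in $V$ have exactly the knot types $K_1$ and $K_2$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Undoing the change along $D_1'$ gives a copy of $K_2$ disjoint from $E$, which is local. Undoing the change along $D_2$ gives $X_0$ changed along $D_1'$ alone. In the absence of $D_2$ we can isotope $D_1'$ back to $D_1$ inside $V$, so this is a local copy of $K_1$. Thus both types occur.

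The graph $\Gamma'$ meets $E$ in two points of $\gamma_1'$, with opposite signs. Tubing $E\cap V$ along the subarc between them gives a meridional torus disjoint from a neighborhood of $\Gamma'$, and hence from $P$.

{\bf Step 2:} We describe the link $P_0\cup P_1$. The lifts $\Gamma_j$ of $\Gamma$ are copies of $\Gamma$ in disjoint balls. With a suitable generator of the deck group, the third pass lifts to moves which push the edge $\gamma_1$ of $\Gamma_j$ once through the edge $\gamma_2$ of $\Gamma_{j+1}$. Let us forget all lifts with indices other than $0$ and $1$. The move on $\Gamma_1$ then becomes an isotopy. So $\Gamma_0'\cup\Gamma_1'$ is obtained from the split union of two copies of $\Gamma$ by a single crossing change, between the edge $\gamma_1$ of the first copy and the edge $\gamma_2$ of the second. The knots $P_0$ and $P_1$ are the copies of $Z$ in the neighborhoods of these two graphs.

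Undo the crossing change along $\gamma_1$ in $P_0$. The result is a copy $Q$ of $K_2$ near the subgraph $X_0\cup\gamma_2$ of the first copy, and it is local in $S^3\setminus P_1$. Consider the loop of the crossing disk which turns $Q$ back into $P_0$. It is null-homotopic in the complement of the second graph before the two edges cross, so afterwards it is homotopic to a meridian of the edge $\gamma_2$ of that graph. The knot $P_1=Z$ is obtained from $K_1$ by the crossing change along this edge, and $\deg\Delta_Z>\deg\Delta_{K_1}$. By Lemma \ref{lem: meridian} the loop is nontrivial in $\pi_1(S^3\setminus P_1)$.

By Proposition \ref{prop: cover}, the knot $P_0$ is not local in $S^3\setminus P_1$, and any crossing change in $S^3\setminus P_1$ which makes it local produces $K_2$. The description of $\Gamma_0'\cup\Gamma_1'$ is symmetric in the two edges which cross. So the same argument shows that any crossing change in $S^3\setminus P_0$ which makes $P_1$ local produces $K_1$.

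{\bf Step 3:} The link $P_0\cup P_1$ is not split, so $P$ is not local in $V$. Also $P_0$ is homotopic to the local knot $Q$ in $S^3\setminus P_1$, so $\lk(P_0,P_1)=0$. Together with Step 1, this shows that $P$ is admissible. If a crossing change in $V$ turns $P$ into a local knot of type $K$, then Proposition \ref{prop: one change} and Step 2 give $K=K_2$ or $K=K_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Choose a knot $A$ with $\br(A)>b$. Let $e:V\to S^3$ be an embedding onto a tubular neighborhood of $A$ which preserves the Seifert longitude, and set $X=e(P)$. The embedding $e$ does not change the type of a local knot. Therefore $X\in\N(K_1)\cap\N(K_2)$ by Proposition \ref{prop: pattern}. By Seifert's formula,
$$
g(X)\ge\deg\Delta_X=\deg\Delta_{Z'}\ge g+2,
$$
which proves (a).

Let $K\in\N(X)$ satisfy $g(K)\le g$ and $\br(K)\le b$. The knot $X$ has winding number zero in $e(V)$ and is not local there. By Lemma \ref{lem: disk inside}, the crossing change from $X$ to $K$ can be performed inside $e(V)$. Since $\br(K)<\br(A)$, inequality \eqref{eq: schubert} shows that its result is local in $e(V)$. Now Proposition \ref{prop: pattern} gives $K=K_1$ or $K=K_2$, which proves (b). \qed

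\section{Applications}

\subsection{Recovering knots}

\begin{proof}[Proof of Corollary \ref{cor: pair} and Theorem \ref{thm: one knot}]
Suppose that $\N(K)$ contains all common neighbors of $K_1$ and $K_2$ of genus at least $g_0\ge 1$. Apply Theorem \ref{thm: main} with $g=\max\{g_0,g(K)\}$ and $b=\br(K)$. By part (a) the resulting knot $X$ lies in $\N(K)$. Thus $K\in\N(X)$, and part (b) gives $K\in\{K_1,K_2\}$. It follows that $\{K_1,K_2\}$ is the set of all $K$ with $\N(K_1)\cap\N(K_2)\subset\N(K)$. Taking $K_1=K_2$ gives Theorem \ref{thm: one knot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: first steps}]
Let $J$ be the knot reached after two steps of a minimal unknotting sequence for $K$. Then $u(J)=u(K)-2$, so every common neighbor of $K$ and $J$ has unknotting number $u(K)-1$. Hence
$$
\N(K)\cap\N(J)\subset\N^-(K)\subset\N^-(K')\subset\N(K').
$$
By Corollary \ref{cor: pair} we have $K'=K$ or $K'=J$. The set $\N^-(K)$ is nonempty and is contained in $\N^-(K')$, so $u(K')=u(K)$. This excludes $K'=J$.
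\end{proof}

\subsection{Automorphisms}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
After composing one automorphism with the inverse of the other, we get an automorphism $\Phi$ which fixes all neighbors of $K$ of sufficiently large genus. We must show that $\Phi$ is the identity.

Let $d(K,J)\le 2$. Every common neighbor of $K$ and $J$ of sufficiently large genus is fixed by $\Phi$, and therefore lies in $\N(\Phi(J))$. By Corollary \ref{cor: pair} we get $\Phi(J)\in\{K,J\}$. For $J=K$ this says that $\Phi(K)=K$. Since $\Phi$ is injective, $\Phi(J)=J$ for all other such $J$ as well.

Thus $\Phi$ fixes every vertex within distance two of $K$. In particular, it fixes $\N(K')$ pointwise for each $K'\in\N(K)$, and we can repeat the argument with $K'$ in place of $K$. The graph $\G$ is connected, so $\Phi$ is the identity.
\end{proof}

We end with the two questions which our method leaves open.

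\begin{problem}
Is the automorphism group of $\G$ generated by mirroring and reversal? Does every automorphism fix the unknot?
\end{problem}

\begin{problem}
Is a knot determined by the ball of radius $r$ around it, for $r\ge 2$? Our proof does not extend directly, because Theorem \ref{thm: ST} concerns a single crossing change.
\end{problem}

\end{document}
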